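\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsxtra,eucal}
\calclayout

\renewcommand{\:}{\colon}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\contra}{{\operatorname{\mathsf{--contra}}}}
\newcommand{\tors}{{\operatorname{\mathsf{-tors}}}}
\newcommand{\ctra}{{\operatorname{\mathsf{-ctra}}}}
\newcommand{\qs}{{\mathsf{qs}}}
\newcommand{\bs}{{\mathsf{b}}}
\newcommand{\R}{\widehat R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\boL}{\mathbb L}
\newcommand{\boR}{\mathbb R}
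\newcommand{\s}{\mathbf s}
\newcommand{\Kinf}{K_\infty\spcheck}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Derived complete complexes \\ without weak proregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a finitely generated ideal in a commutative ring $R$.
Positselski determined when the natural functors compare the category of
derived $I$-adically complete complexes with the derived categories of
torsion modules and of contramodules. We show that no other functor or
abelian category of the same kind can do better. This triangulated
category is equivalent to the derived category of some Grothendieck
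category, or of contramodules over some topological ring, if and only if
$I$ is weakly proregular. We also determine when it is the derived
category of a locally presentable abelian category. For Noetherian $R/I$,
we classify the complexes that are derived complete or derived torsion in
the idealistic sense, and prove that the idealistic derived functors have
infinite homological dimension unless $I$ is weakly proregular. This
answers three questions of Positselski.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip
\setcounter{subsection}{-1}

\subsection{{}}
Fix a commutative ring $R$ and a finitely generated ideal $I\subset R$.
The derived $I$-adically complete complexes, in the sequential sense, form
a triangulated category $\sD_{I\ctra}(R\modl)$. It is equivalent to the
category $\sD_{I\tors}(R\modl)$ of complexes with $I$-torsion cohomology.
Is it the derived category of an abelian category?

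There are three obvious candidates: the $I$-torsion modules, the
quotseparated $I$-contramodules, and all the $I$-contramodules.
Positselski \cite[Theorems~4.1--4.3]{P}, building on \cite{PSY,Pmgm},
found out exactly when the natural comparison functors are equivalences.
For the first two candidates this happens if and only if $I$ is weakly
proregular. For the third it happens if and only if a slightly weaker
condition holds:
\begin{itemize}
\item[(V)] the sequential derived completion of a free $R$-module of
infinite rank has cohomology only in degree~$0$.
\end{itemize}
Closely related characterizations of weak proregularity appear in
\cite[Theorem~0.3]{VY} and \cite[Remark~7.8]{HS}.

\subsection{{}}
These theorems concern three particular functors. They leave room for
a less obvious abelian category, or a less obvious functor, to succeed
where the natural ones fail. Our main result excludes this. We prove that
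$\sD_{I\ctra}(R\modl)$ is equivalent to the derived category of
\begin{enumerate}
\item \emph{some} Grothendieck category if and only if $I$ is weakly
proregular (Theorem~\ref{groth-thm});
\item the category of contramodules over \emph{some} topological ring if
and only if $I$ is weakly proregular (Theorem~\ref{topring-thm});
\item \emph{some} locally presentable abelian category if and only if
(V) holds (Theorem~\ref{lp-thm}).
\end{enumerate}
The ring $R$ is arbitrary, and the bounded and half-bounded versions hold
as well. The equivalences are only assumed to be triangulated. They need
not be $R$-linear, respect any t-structure, or lift to an enhancement.

\subsection{{}}
For a principal ideal $I=(s)$, the outcome is a trichotomy. If the
$s$-torsion in $R$ is bounded, then all three candidates work. If it is
unbounded but $R$ has no divisible $s$-torsion, as for
$R=\prod_n k[s]/(s^n)$ with $k$ a field, then $I$-contramodules work and
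no Grothendieck category does. If $R$ has divisible $s$-torsion, then no
abelian category whatsoever works (Theorem~\ref{any-thm}).

\subsection{{}}
The proof rests on the principle that an abelian category has no
Hochschild cohomology in negative degrees (cf.\ Lowen and Van den
Bergh~\cite{LV}). We use it in the elementary form of a vanishing
statement for filtered morphisms, which goes back to
\cite[Section~3.1]{BBD}. Applied to an identity morphism, it only controls
the completion of $R$ itself, and this does not detect weak proregularity.
So we apply it to infinitely many morphisms at once. A pigeonhole
argument shows that infinitely many of the generators of a large completed
free module can be represented by chain maps out of one and the same
complex.

\subsection{{}}
The second half of the paper deals with the idealistic derived functors
$\boL\Lambda_I$ and $\boR\Gamma_I$ of \cite{PSY,Yek}. Three questions about
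them are raised in~\cite{P}. For $I\ne R$, is there always a nonzero
complex that is derived complete in the idealistic sense
\cite[after Corollary~5.5]{P}? Is there always a nonzero one that is
derived torsion in that sense \cite[after Corollary~6.5]{P}? Do the two
functors always have finite homological dimension \cite[Remark~6.1]{P}?

All three answers are negative. When $R/I$ is Noetherian, we describe the
situation completely. Both idealistic categories are determined by one
set $Z$ of prime ideals, which can be arbitrary
(Theorem~\ref{classification-thm} and Example~\ref{any-Z}). Each of the
two functors has finite homological dimension if and only if $I$ is weakly
proregular (Theorem~\ref{dimension-thm}). Example~\ref{nilpotent-example}
shows that the Noetherian hypothesis cannot be dropped from either theorem.

\subsection{{}}
One would like to have (3) for all abelian categories. We obtain this when
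$I$ is principal and when $R/I$ is Noetherian. For unbounded derived
categories, we also obtain it for all $R$ and $I$ assuming Vop\v enka's
principle (Remark~\ref{vopenka}). We have not proved it unconditionally in
general.

\subsection{{}}
Our terminology is that of~\cite{P}. We fix generators
$\s=(s_1,\dotsc,s_m)$ of $I$, and write $\R=\Lambda_I(R)$ for the
$I$-adic completion of $R$ and $R[X]$ for the free module on a set~$X$.
The symbol $\star$ stands for $\bs$, $+$, $-$, or~$\varnothing$. We regard
$\sD^\star(\sA)$ as a full subcategory of $\sD(\sA)$, and abbreviate
$$
 \sD(R)=\sD(R\modl),\qquad \sD^\star_I=\sD^\star_{I\ctra}(R\modl).
$$
Canonical truncations are denoted by~$\tau$ and silly truncations
by~$\sigma$.

\Section{Sequential Completion} \label{prelim-secn}

Let $K_n$ be the Koszul complex on $s_1^n,\dotsc,s_m^n$, placed in
degrees $-m,\dotsc,0$. Put $K=K_1$ and $\Kinf=\varinjlim_n\Hom_R(K_n,R)$.
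The ideal $I$ is \emph{weakly proregular} if the projective systems
$(H^i(K_n))_n$ are pro-zero for all $i<0$. Every ideal in a Noetherian
ring has this property \cite[Theorem~4.34]{PSY}.

An $R$-module $H$ is an \emph{$I$-contramodule} if
$\RHom_R(R[s^{-1}],H)=0$ for all $s\in I$. Equivalently, for $s\in I$ and
any $a_0,a_1,\dotsc\in H$, the equations $y_n-sy_{n+1}=a_n$, \,$n\ge0$,
have a unique solution in~$H$. In particular, $H=sH$ implies $H=0$.
The objects of $\sD_I$ are the complexes with $I$-contramodule
cohomology, and we call them \emph{complete}. Put
$$
 C^\wedge=\RHom_R(\Kinf,C)\simeq\operatorname{holim}_n(K_n\ot_RC).
$$

We use the following standard facts (see \cite[Sections~1--3]{P}). The
functor $C\mapsto C^\wedge$ is left adjoint to the inclusion
$\sD_I\to\sD(R)$, and $K\ot_RC\to K\ot_RC^\wedge$ is an isomorphism.
Products of complete complexes are complete, and so is $\RHom_R(B,C)$
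whenever $C$ is. For a module $M$, the complex $M^\wedge$ has cohomology in
degrees $-m,\dotsc,0$, and $H^0(M^\wedge)=\Delta_I(M)$ is the reflection
of $M$ in the category of $I$-contramodules. There is an equivalence
$\sD^\star_{I\tors}(R\modl)\simeq\sD^\star_I$.

Each $K_n$ is an iterated extension of copies of~$K$. Hence $K\ot_RC=0$
implies $C^\wedge=0=\Kinf\ot_RC$. We also have Nakayama's lemma: if $C$ is
complete and $H^i(K\ot_RC)=0$, then $H^i(C)=0$. This follows, one
generator at a time, from the embedding of $H^i(C)/sH^i(C)$ into the
$i$-th cohomology of the cone of $s\:C\to C$.

Condition (V) says that $H^i(R[X]^\wedge)=0$ for $i<0$. It does not depend
on the infinite set $X$ \cite[Theorem~4.3]{P}.

\begin{lem} \label{wpr-lemma}
\textup{(a)} Let $X$ be an infinite set. Then $I$ is weakly proregular if
and only if\/ \textup{(V)} holds and $\Delta_I(R[X])$ is $I$-adically
separated. \par
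\textup{(b)} If $I$ is principal, then \textup{(V)} holds if and only if
$R^\wedge$ is concentrated in degree~$0$.
\end{lem}

\begin{proof}
Part (a) restates \cite[Theorem~3.6]{P}, since $\Lambda_I(R[X])$ is the
maximal separated quotient of $\Delta_I(R[X])$. In part (b), the only
negative cohomology of $R[X]^\wedge$ is
$\varprojlim_nH^{-1}(K_n)^{(X)}$. This module contains $H^{-1}(R^\wedge)$
and embeds in $H^{-1}(R^\wedge)^X$.
\end{proof}

Denote by $T$ the cone of $R\to\R$. One always has $\R/I^n\R=R/I^n$, and
$\R$ is Noetherian if $R/I$ is \cite[Tags~05GG and~05GH]{SP}.

\begin{lem} \label{noeth-lemma}
Assume that $R/I$ is Noetherian. Then $\Delta_I(R)=\R$, and the following
conditions are equivalent:
\begin{enumerate}
\item $I$ is weakly proregular;
\item $R^\wedge$ is concentrated in degree~$0$;
\item $K\ot_RT=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $H^{-1}(K)\to H^{-1}(K\ot_R\R)$ is surjective. Let
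$W\subset\R^m$ be the module of Koszul cycles of degree~$-1$. By the
Artin--Rees lemma, $W\cap I^n\R^m\subset IW$ for some~$n$, and $IW$
consists of boundaries. Given $a\in W$, choose $b\in R^m$ congruent to
$a$ modulo~$I^n$. Then $\sum s_jb_j\in I^{n+1}$, so
$\sum s_jb_j=\sum s_jb'_j$ with $b'_j\in I^n$. The cycle $b-b'$ differs
from $a$ by an element of $W\cap I^n\R^m$, as required.

Since $H^0(K)=H^0(K\ot_R\R)$, the complex $K\ot_RT$ has no cohomology in
degrees $-1$ and~$0$. By Nakayama's lemma, neither has $T^\wedge$. The
triangle $R^\wedge\to\R\to T^\wedge$ now gives $\Delta_I(R)=\R$, and also
(2)$\,\Rightarrow\,$(3). Under (3) we have $K_n\simeq K_n\ot_R\R$ for
all~$n$, so (1) is inherited from the Noetherian ring~$\R$. Finally,
(1)$\,\Rightarrow\,$(2) by Lemma~\ref{wpr-lemma}(a).
\end{proof}

\Section{Families of Chain Maps} \label{families-secn}

In this section $\sA$ is an abelian category and
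$$
 \Phi\:\sD^\star(\sA)\rarrow\sD^\star_I
$$
is a triangulated equivalence. Through $\Phi$, the category $\sA$ becomes
$R$-linear, and every module
$\Hom_\sA(A,B)=H^0\RHom_R(\Phi A,\Phi B)$ is an $I$-contramodule.

We say that a complex $N$ in $\sA$ \emph{represents} $C\in\sD^\star_I$ if
an isomorphism $\Phi(N)\simeq C$ is given. We call $N$ \emph{admissible}
if it is bounded below and, in case $\star\ne\varnothing$, also bounded
above. Recall that $\sD^{\le c}(\sA)$ is closed under all existing
coproducts and $\sD^{\ge c}(\sA)$ under all existing products, as for any
t-structure.

\begin{lem} \label{admissible-lemma}
For every set $X$, the object $R[X]^\wedge$ is represented by an
admissible complex.
\end{lem}

\begin{proof}
There is nothing to prove for $\star=\bs$. Let $\star=-$. We claim that
$\Phi(\sD^{\le0}(\sA))\subset\sD^{\le c}(R)$ for some~$c$. Otherwise there
are complexes $W_n$, with terms in degrees $\le-n$, such that $\Phi(W_n)$
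has cohomology in some degree $\ge n$. The termwise finite sum
$W=\bigoplus_nW_n$ is bounded above and has every $W_n$ as a direct
summand. So $\Phi(W)$ is not bounded above, which is absurd.

By the claim, if $\Phi(N)$ is bounded, then $\tau_{\le-n}N\to N$ vanishes
for large~$n$. Thus $N$ has bounded cohomology. The case $\star=+$ is dual.

Let $\star=\varnothing$. Then $\sD(\sA)\simeq\sD_I$ has products and
coproducts. The object $K$ is compact in $\sD_I$, because coproducts there
are completed direct sums and $\Hom(K,C)=\Hom(K,C^\wedge)$. Enlarging $X$,
we may assume that its cardinality is regular and uncountable. Let $N$
represent the complete complex $K^{(X)}$.

The homotopy colimit of the quotient complexes $\sigma_{<-c}N$, as
$c\to\infty$, lies in $\sD^{\le-c}(\sA)$ for every~$c$. Hence it vanishes.
By compactness, each of the coproduct inclusions $K\to K^{(X)}$ becomes
zero in $\Phi(\sigma_{<-c}N)$ for some~$c$. One value of $c$ serves a
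subset $Y\subset X$ of the same cardinality as~$X$. The split
monomorphism $K^{(Y)}\to\Phi(N)$ therefore factors through
$\Phi(\sigma_{\ge-c}N)$.

So $K^{(X)}\simeq K^{(Y)}$ belongs to $\Phi(\sD^{\ge-c}(\sA))$. The same is
then true of the iterated extensions $K_n^{(X)}$ and of their homotopy
limit $R[X]^\wedge$.
\end{proof}

The next lemma takes place entirely in $\sD(R)$.

\begin{lem} \label{tower-lemma}
Let $(M_k)_{k\ge0}$ and $(N_k)_{k\ge0}$ be projective systems in $\sD_I$.
Put $M_{-1}=N_{-1}=0$, and choose distinguished triangles
$F_k\to M_k\to M_{k-1}$ and $G_k\to N_k\to N_{k-1}$. Assume that
$$
 \Hom(M_k,G_k[i])=0\ \text{ for $i<0$}
 \qquad\text{and}\qquad \Hom(M_{k-1},G_k)=0 .
$$
Let $e_k\:R\to M_k$ be compatible morphisms, and let
$(f_{y,k}\:M_k\to N_k)_k$, \,$y\in Y$, be morphisms of projective systems.
Then there exist an $I$-contramodule
$$
 Q\subset\prod\nolimits_k\Hom(F_k,G_k),
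$$
a map $q\:R[Y]\to Q$, and compatible morphisms $g_k\:Q\to N_k$ in $\sD(R)$
such that $g_kq$ restricts to $f_{y,k}e_k$ on the $y$-th summand.
\end{lem}

\begin{proof}
Represent all $M_k$ and $N_k$ by homotopy projective complexes of
projective modules. Adding contractible summands inductively, we make the
transition maps $u_k$ of $(M_k)$ and $v_k$ of $(N_k)$ termwise surjective
chain maps. We take their kernels for $F_k$ and~$G_k$. Let
$$
 E_k\subset\prod\nolimits_{j\le k}\Hom^\bullet_R(M_j,N_j)
$$
be the subcomplex of families $(h_j)$ with $v_jh_j=h_{j-1}u_j$, and put
$E=\varprojlim_kE_k$.

The map $E_k\to E_{k-1}$ is surjective with kernel
$\Hom^\bullet_R(M_k,G_k)$. This kernel is complete and has no negative
cohomology. By induction and the Milnor exact sequence, $E$ has the same
two properties, and
$$
 Q:=H^0(E)=\varprojlim\nolimits_kH^0(E_k).
$$
In particular, $Q$ is an $I$-contramodule.

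Restriction to kernels defines a map $Q\to\prod_k\Hom(F_k,G_k)$. The kernel
of $H^0(E_k)\to H^0(E_{k-1})$ is $\Hom(M_k,G_k)$, which embeds in
$\Hom(F_k,G_k)$ by the second assumption. Induction on $k$ shows that our
map is injective.

For each $y$, we can choose chain maps representing $f_{y,k}$ that commute
strictly with the transition maps. Indeed, any representative commutes
with the previous one up to a homotopy $M_k\to N_{k-1}$, and we correct it
by a lift of this homotopy to~$N_k$. This produces cocycles in $E$, whose
classes define~$q$. In the same way, the $e_k$ are represented by strictly
compatible cocycles. Evaluation at these gives compatible chain maps
$E\to N_k$. Let $g_k$ be their compositions with
$Q\simeq\tau_{\le0}E\to E$.
\end{proof}

For $x\in X$, let $\iota_x\:R^\wedge\to R[X]^\wedge$ be the inclusion of
the $x$-th summand.

\begin{prop} \label{strict-prop}
Let $R^\wedge$ be represented by a bounded below complex $M$, and
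$R[X]^\wedge$ by an admissible complex~$N$. Let $Y\subset X$ be a subset
such that, for every $y\in Y$, the morphism $\iota_y$ comes from a chain
map $f_y\:M\to N$. Then $R[Y]^\wedge$ is concentrated in degree~$0$, and
$\Delta_I(R[Y])$ embeds in the $R$-module $\prod_k\Hom_\sA(M^k,N^k)$.
\end{prop}

\begin{proof}
After shifting $\Phi$, both complexes have their terms in degrees $\ge0$.
Put
$$
 M_k=\Phi(\sigma_{\le k}M),\qquad N_k=\Phi(\sigma_{\le k}N),
$$
so that $F_k=\Phi(M^k[-k])$ and $G_k=\Phi(N^k[-k])$. The assumptions of
Lemma~\ref{tower-lemma} hold, since there are no nonzero morphisms from
$\sD^{\le j}(\sA)$ to $\sD^{>j}(\sA)$. Apply the lemma to the morphisms
$R\to R^\wedge\to M_k$ and to the truncations of the~$f_y$. We obtain
$Q\subset\prod_k\Hom_\sA(M^k,N^k)$ together with $q$ and~$g_k$.

The $g_k$ lift to a morphism $g\:Q\to\Phi(N)$. This is clear if $N$ is
bounded. If $\star=\varnothing$, it suffices to see that
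$N\to\operatorname{holim}_k\sigma_{\le k}N$ is an isomorphism. For bounded
above $W$, the map $\Hom(W,N)\to\Hom(W,\sigma_{\le k}N)$ is bijective when
$k$ is large. So the cone receives no nonzero morphisms from bounded above
complexes, and therefore it is zero.

As $Q$ is complete, $q$ extends to $\hat q\:R[Y]^\wedge\to Q$. Let
$$
 R[Y]^\wedge\overset\iota\rarrow R[X]^\wedge\overset p\rarrow R[Y]^\wedge
$$
be the inclusion and the projection. The morphisms $g\hat q$ and $\iota$
have the same composition with each $\Phi(N)\to N_k$, since these
compositions agree on the generators. Moreover,
$H^i(N)=H^i(\sigma_{\le k}N)$ for $k>i$. Hence $\Phi^{-1}(g\hat q)$ and
$\Phi^{-1}(\iota)$ induce the same maps on all cohomology objects
in~$\sA$. It follows that $\Phi^{-1}(pg\hat q)$ induces the identity on
cohomology, so $pg\hat q$ is invertible. Thus $R[Y]^\wedge$ is a direct
summand of the module~$Q$.
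\end{proof}

A single morphism in $\sD(\sA)$ becomes a chain map after its source is
resolved. For infinitely many morphisms there may be no common resolution.
We get around this by starting with very many of them.

\begin{prop} \label{pigeonhole-prop}
Assume that $\sA$ is locally presentable. Then there is a set $X$ with the
following property. For every admissible complex $N$ representing
$R[X]^\wedge$, there are an infinite set $Y$ and objects $M^k\in\sA$ such
that $R[Y]^\wedge$ is concentrated in degree~$0$ and $\Delta_I(R[Y])$
embeds in $\prod_k\Hom_\sA(M^k,N^k)$.
\end{prop}

\begin{proof}
Let $L$ be an admissible complex representing $R^\wedge$. The category of
complexes in $\sA$ is locally presentable. The cohomology functor on it is
accessible, because sufficiently filtered colimits in $\sA$ commute with
kernels and cokernels~\cite{AR}. Consider the category of
quasi-isomorphisms $L'\to L$, with chain maps over $L$ as morphisms. It is
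the pseudo-fibre of the induced functor on slice categories over the
object $\mathrm{id}_{H^*(L)}$. A pseudo-pullback of accessible functors is
accessible \cite[Theorem~5.1.6]{MP}. So there is a \emph{set} $\Xi$ of
quasi-isomorphisms $L_\xi\to L$ such that every quasi-isomorphism
$L'\to L$ receives a morphism from one of them. Consequently, any morphism
$L\to N$ in $\sD(\sA)$ comes from a chain map $L_\xi\to N$ for some
$\xi\in\Xi$.

Take $X$ of cardinality greater than both $|\Xi|$ and~$\aleph_0$, and let
$N$ be given. One index $\xi$ serves the morphisms $\iota_y$ for all $y$
in an infinite subset $Y\subset X$. Choose $c$ such that $L$ and $N$
vanish in degrees $<c$. Then all the chain maps from $L_\xi$ to $L$ and to
$N$ factor through the quasi-isomorphic quotient complex
$M=\tau_{\ge c}L_\xi$. Now apply Proposition~\ref{strict-prop}.
\end{proof}

\Section{Abstract Equivalences and Weak Proregularity} \label{main-secn}

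In the theorems below, $\star$ is any one of the four symbols and
equivalences are equivalences of triangulated categories. One can replace
$\sD^\star_I$ by $\sD^\star_{I\tors}(R\modl)$ throughout. The ``if''
assertions are due to Positselski; the ``only if'' assertions are new.
We start with the counterpart of \cite[Theorem~4.1]{P}.

\begin{thm} \label{groth-thm}
There exists a Grothendieck abelian category $\sA$ with
$\sD^\star(\sA)\simeq\sD^\star_I$ if and only if $I$ is weakly proregular.
\end{thm}

\begin{proof}
If $I$ is weakly proregular, take $\sA=R\modl_{I\tors}$
\cite[Theorem~4.1]{P}. Conversely, let $\sA$ be given. It is locally
presentable. By Lemma~\ref{wpr-lemma}(a), Lemma~\ref{admissible-lemma} and
Proposition~\ref{pigeonhole-prop}, it is enough to show that all the
modules $\Hom_\sA(A,B)$ are $I$-adically separated.

For $s\in I$, let $A_s$ be the direct limit of
$A\overset s\to A\overset s\to\dotsb$ in~$\sA$. Then $s$ acts invertibly
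on the $I$-contramodule $\Hom_\sA(A_s,A_s)$, so $A_s=0$. Since direct
limits in $\sA$ are exact, $A$ is the union of the kernels of the powers
of~$s$. For the same reason, $A$ is the union of the subobjects
$A_n=\bigcap_j\ker(s_j^n)$. An element of $I^{mn}\Hom_\sA(A,B)$ has the
form $\sum_js_j^nf_j$, so it vanishes on~$A_n$. Hence
$\bigcap_nI^n\Hom_\sA(A,B)=0$.
\end{proof}

By a \emph{topological ring} $\fR$ we mean a complete, separated
associative topological ring in which open right ideals form a base of
neighborhoods of zero. The category $\fR\contra$ of left
$\fR$-contramodules is a locally presentable abelian category
\cite[Section~6]{PS}. Its forgetful functor to abelian groups is exact,
preserves products, and is represented by the projective generator~$\fR$.
The free contramodule $\fR[[J]]$ on a set $J$ is the subcontramodule of
$\fR^J$ consisting of the families converging to zero. Here is the
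counterpart of \cite[Theorem~4.2]{P}.

\begin{thm} \label{topring-thm}
There exists a topological ring $\fR$ with
$\sD^\star(\fR\contra)\simeq\sD^\star_I$ if and only if $I$ is weakly
proregular.
\end{thm}

\begin{proof}
If $I$ is weakly proregular, take $\fR=\R$
\cite[Proposition~1.5 and Theorem~4.2]{P}. Conversely, let $\fR$ be given.
Every $\fR$-contramodule $C=\Hom(\fR,C)$ is then functorially an
$I$-contramodule $R$-module. By naturality, an element $s\in I$ acts on
every $C$ as left multiplication by one and the same element $c\in\fR$.

Let $e_0,e_1,\dotsc$ be the generators of $\fR[[\omega]]$, and solve the
equations $y_n-cy_{n+1}=e_n$ in $\fR[[\omega]]$. Each coordinate of the
solution solves a similar system in $\fR$, where solutions are unique. It
follows that $y_0=(1,c,c^2,\dotsc)$. Hence $c^n$ converges to zero, and
every open right ideal contains $s^n\fR=c^n\fR$ for large~$n$. Since $I$ is
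finitely generated and $\fR$ is separated, $\fR$ is an $I$-adically
separated $R$-module.

Let $X$ be as in Proposition~\ref{pigeonhole-prop}, and let $N_0$ be an
admissible complex representing $R[X]^\wedge$. There is a
quasi-isomorphism $P\to N_0$ such that the terms of $P$ are products of
free contramodules. If $N_0$ is bounded, take a bounded above free
resolution. In general, take a left resolution of $N_0$ by complexes of
free contramodules and totalize it using products
\cite[Lemma~2.7.3]{Wei}.

Put $N=\tau_{\ge b}P$ with $b$ so small that $H^i(P)=0$ for $i\le b$. This
is an admissible complex representing $R[X]^\wedge$. Its lowest term embeds
in $P^{b+1}$, so each $N^k$ embeds in a product of copies of~$\fR$. Thus
$N^k$ is $I$-adically separated. So is $\Hom(A,N^k)\subset(N^k)^A$ for
every contramodule~$A$. We conclude by Proposition~\ref{pigeonhole-prop}
and Lemma~\ref{wpr-lemma}(a).
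\end{proof}

The counterpart of \cite[Theorem~4.3]{P} is now immediate.

\begin{thm} \label{lp-thm}
There exists a locally presentable abelian category $\sA$ with
$\sD^\star(\sA)\simeq\sD^\star_I$ if and only if\/ \textup{(V)} holds.
\end{thm}

\begin{proof}
Under (V), take $\sA=R\modl_{I\ctra}$
\cite[Section~1 and Theorem~4.3]{P}. The converse follows from
Lemma~\ref{admissible-lemma} and Proposition~\ref{pigeonhole-prop}.
\end{proof}

\begin{thm} \label{any-thm}
If\/ $\sD^\star(\sA)\simeq\sD^\star_I$ for an arbitrary abelian category
$\sA$, then $R^\wedge$ is concentrated in degree~$0$. Consequently:
\par\textup{(a)} for a principal ideal $I$, such a category $\sA$ exists
if and only if\/ \textup{(V)} holds;
\par\textup{(b)} for Noetherian $R/I$, such a category $\sA$ exists if
and only if $I$ is weakly proregular.
\end{thm}

\begin{proof}
Apply Proposition~\ref{strict-prop} to a one-point set $X=Y$, an
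admissible complex $M=N$, and the identity chain map. Then use
Lemmas~\ref{wpr-lemma}(b) and~\ref{noeth-lemma}.
\end{proof}

For $I=(s)$, condition (V) means that $R$ has no divisible $s$-torsion
\cite[Remark~3.8]{P}. This gives the trichotomy in the introduction.

\begin{rem} \label{vopenka}
Assume Vop\v enka's principle, and let $\star=\varnothing$. Then
Theorem~\ref{lp-thm} holds for all abelian categories, because any $\sA$
with $\sD(\sA)\simeq\sD_{I\tors}(R\modl)$ is locally presentable.

Indeed, the image $\mathsf U\subset\sD(R)$ of $\sD^{\le0}(\sA)$ is closed
under coproducts, cones and extensions. Casacuberta, Guti\'errez and
Rosick\'y \cite{CGR} proved that, under Vop\v enka's principle, such a
subcategory is generated under these operations by one object. Hence
$\mathsf U$ underlies a presentable $\infty$-category
\cite[Proposition~1.4.4.11]{HA}. The category $\sA$ is equivalent to the
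category of its discrete objects, which is locally presentable
\cite[Remark~5.5.6.21]{HTT}.
\end{rem}

For the natural functors themselves, the converse assertions of
\cite[Theorems~4.1--4.3]{P} admit another, simpler strengthening:
essential surjectivity can replace full faithfulness.

\begin{prop} \label{ess-surj}
\textup{(a)} If every object of $\sD^\bs_I$ is a direct summand in
$\sD(R)$ of a complex of $I$-contramodules, then \textup{(V)} holds. If
quotseparated $I$-contramodules suffice, then $I$ is weakly proregular.
\par\textup{(b)} If every object of $\sD^\bs_{I\tors}(R\modl)$ is a direct
summand in $\sD(R)$ of a complex of $I$-torsion modules, then $I$ is
weakly proregular.
\end{prop}

\begin{proof}
Part (a): let $R[X]^\wedge$, with $X$ infinite, be a summand of such a
complex~$C$. The morphism $R[X]\to C$ is a chain map, so it factors
through the contramodule of $0$-cocycles of~$C$. By adjunction,
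$R[X]^\wedge$ is a summand of this contramodule, and (V) holds. In the
second case $\Delta_I(R[X])$ is quotseparated, hence separated
\cite[Lemma~1.4]{P}. Now Lemma~\ref{wpr-lemma}(a) applies.

Part (b): let $J$ be an injective module, and let $\Kinf\ot_RJ$ be a
summand of a complex of torsion modules~$C$. The morphism $C\to J$ is a
chain map, so it factors through $\Gamma_I(J)$. Since $\Kinf\ot_RJ$ is the
coreflection of $J$ in $\sD_{I\tors}(R\modl)$, it is a summand of
$\Gamma_I(J)$. Thus it has no higher cohomology for any $J$, which is
equivalent to weak proregularity \cite[Theorem~3.3]{P}.
\end{proof}

\Section{Idealistically Derived Complete and Torsion Complexes}

A complex $C$ is \emph{idealistically complete} if $C\to\boL\Lambda_I(C)$
is an isomorphism, and \emph{idealistically torsion} if
$\boR\Gamma_I(C)\to C$ is one. Such a complex is, respectively, complete
or has $I$-torsion cohomology \cite[Lemmas~5.1 and~6.2]{P}.

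\begin{lem} \label{base-change}
Let $S$ be a commutative $R$-algebra such that $R/I^n=S/I^nS$ for all $n$
and the ideal $IS$ is weakly proregular. Then
$$
 \boL\Lambda_I(C)\simeq(S\lot_RC)^\wedge,\qquad
 \boR\Gamma_I(C)\simeq\Kinf\ot_R\RHom_R(S,C),
$$
compatibly with the canonical morphisms from $C$ and to $C$, respectively.
\end{lem}

\begin{proof}
Let $P$ be a homotopy projective and $J$ a homotopy injective resolution
of~$C$. Then $\Lambda_I(P)=\Lambda_{IS}(S\ot_RP)$ and
$\Gamma_I(J)=\Gamma_{IS}(\Hom_R(S,J))$. The complexes $S\ot_RP$ and
$\Hom_R(S,J)$ are homotopy projective and homotopy injective over~$S$.
Over $S$, the idealistic and the sequential functors agree, together with
their canonical morphisms \cite[Corollaries~4.26 and~5.25]{PSY}.
\end{proof}

When $R/I$ is Noetherian, the lemma applies to $S=\R$. Let $V(I)$ be the
set of primes containing $I$, let $k(\p)$ be the residue field at $\p$, and
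put
$$
 Z=\{\,\p\in V(I)\mid \Tor^R_i(\R,k(\p))\ne0\text{ for some }i>0\,\}.
$$
Since $\R\ot_Rk(\p)=k(\p)$, a prime $\p\in V(I)$ lies in $Z$ if and only
if $T\lot_Rk(\p)\ne0$.

\begin{thm} \label{classification-thm}
Assume that $R/I$ is Noetherian, and let $C\in\sD(R)$.
\par\textup{(a)} $C$ is idealistically complete if and only if it is
complete and $k(\p)\lot_RC=0$ for all\/ $\p\in Z$.
\par\textup{(b)} $C$ is idealistically torsion if and only if it has
$I$-torsion cohomology and\/ $\RHom_R(k(\p),C)=0$ for all\/ $\p\in Z$.
\par\textup{(c)} $I$ is weakly proregular if and only if $Z=\varnothing$.
\par\textup{(d)} A nonzero idealistically complete complex exists if and
only if a nonzero idealistically torsion complex exists, and if and only
if $Z\ne V(I)$.
\end{thm}

\begin{proof}
Write $\langle{-}\rangle$ for the localizing subcategory of $\sD(R)$
generated by a set of objects. Such a subcategory is closed under
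tensoring with arbitrary complexes. We claim that
\begin{equation} \label{loc-equality}
 \langle K\ot_RT\rangle=\langle\,k(\p)\mid\p\in Z\,\rangle .
\end{equation}
By Neeman's theorem \cite[Theorem~2.8]{Nee}, the residue fields generate
$\sD(R/I)$ as a localizing subcategory. The complex $K$ has finitely many
cohomology modules, and they are $R/I$-modules. Hence
$K\in\langle k(\p)\mid\p\in V(I)\rangle$. Tensoring with $T$ gives the
inclusion ``$\subset$'', because $T\lot_Rk(\p)$ is a direct sum of shifts
of~$k(\p)$. Conversely, for $\p\in Z$ the complex $K\ot_RT\lot_Rk(\p)$ is a
nonzero direct sum of shifts of $k(\p)$. This gives ``$\supset$''.

By Lemma~\ref{base-change}, a complete complex $C$ is idealistically
complete if and only if $K\ot_RT\lot_RC=0$. A complex $C$ with torsion
cohomology is idealistically torsion if and only if
$K\ot_R\RHom_R(T,C)=0$. As $K$ is self-dual up to a shift, the latter
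condition means that $\RHom_R(K\ot_RT,C)=0$. So \eqref{loc-equality}
implies (a) and~(b). Together with Lemma~\ref{noeth-lemma}, it also
implies~(c).

If $\p\in V(I)\setminus Z$, then $T\lot_Rk(\p)=0$ and
$\RHom_R(T,k(\p))=0$. So $k(\p)$ is idealistically both complete and
torsion. If $Z=V(I)$, then $K\in\langle K\ot_RT\rangle$. Every complex $C$
of either kind then satisfies $K\ot_RC=0$, and so it vanishes.
\end{proof}

\begin{cor} \label{zero-one}
Let $I$ be a finitely generated maximal ideal. Either $I$ is weakly
proregular, or there are no nonzero idealistically complete complexes and
no nonzero idealistically torsion complexes. \qed
\end{cor}

\begin{ex} \label{any-Z}
Let $B$ be a commutative ring and $F$ a $B$-module. Put
$$
 S=B[s],\qquad N=F[s,s^{-1}]/F[s],\qquad R=S\ltimes N,\qquad I=(s),
$$
where $R$ is the trivial square-zero extension. Then $R/I^n=S/s^nS$, so
$R/I=B$ and $\R=B[[s]]$. The map $S\to\R$ becomes a quasi-isomorphism after
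tensoring with~$K$. Therefore
$$
 K\ot_RT\simeq K\ot_RN[1]\simeq F[2].
$$
Now let $B$ be Noetherian, and let $F$ be the direct sum of the residue
fields at the points of an arbitrary subset of $\Spec B=V(I)$. Then $Z$ is
that subset, since $k(\p)\lot_Rk(\q)=0$ for $\p\ne\q$.

In particular, for a field $k$ and
$$
 R=k[s]\ltimes\bigl(k[s,s^{-1}]/k[s]\bigr),\qquad I=(s),
$$
both idealistic categories are zero. This answers the first two questions
in the introduction.
\end{ex}

\Section{Homological Dimension}

\begin{thm} \label{dimension-thm}
Assume that $R/I$ is Noetherian. For every\/ $\p\in Z$, the modules\/
$\boL_i\Lambda_I(k(\p))$ and\/ $\boR^i\Gamma_I(k(\p))$ are nonzero for
infinitely many~$i$. Consequently, the following conditions are
equivalent:
\begin{enumerate}
\item $I$ is weakly proregular;
\item $\boL\Lambda_I$ has finite homological dimension;
\item $\boR\Gamma_I$ has finite cohomological dimension.
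\end{enumerate}
\end{thm}

We need two lemmas. In both, $R$ is a local ring with finitely generated
maximal ideal $I=\m$ and residue field $k$, and $S=\R$. We use homological
indices and put $\Omega=S\lot_Rk$.

The second lemma is an amplitude inequality of the kind proved by
J\o rgensen~\cite{Jor}; see \cite{FN} for recent extensions. Those results
concern DG-rings with finitely generated homology, and $R^\wedge$ need not
have this property. The first lemma supplies the missing finiteness. It
uses the Hopf algebra structure of Assmus~\cite{As}, in a way familiar
from the dictionary between rational homotopy theory and local
algebra~\cite{AH}.

\begin{lem} \label{hopf-lemma}
If $H_i(\Omega)=0$ for all large~$i$, then $H_*(\Omega)$ is a
finite-dimensional $k$-vector space.
\end{lem}

\begin{proof}
Let $P$ be a graded commutative DG $R$-algebra with free terms that
resolves~$k$. Take $\Omega=S\ot_RP$, and identify the algebras
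$$
 \cH=H_*(P\ot_RP)=H_*(P\ot_Rk)=H_*(k\ot_RP).
$$
The evident map $P\ot_RP\to(P\ot_Rk)\ot_k(k\ot_RP)$ induces an algebra
homomorphism $\delta\:\cH\to\cH\ot_k\cH$. For $w\in\cH_n$ with $n>0$, the
element $\delta(w)-w\ot1-1\ot w$ lies in
$\bigoplus_{0<j<n}\cH_j\ot\cH_{n-j}$. Call $w$ \emph{primitive} if this
element is zero.

A product $w_1\dotsm w_r$ of linearly independent primitive elements of
$\cH_n$ is nonzero. This follows by induction on $r$, since the component
of $\delta(w_1\dotsm w_r)$ in $\cH_n\ot\cH_{n(r-1)}$ equals
$\sum_i\pm\,w_i\ot\prod_{j\ne i}w_j$.

Suppose that some $H_n(\Omega)$ is infinite-dimensional, and take the
least such~$n$; then $n>0$. Consider the spectral sequence
$$
 E^2_{p,q}=\Tor^S_p(k,H_q(\Omega))\ \Longrightarrow\ \cH_{p+q}.
$$
As $S$ is Noetherian, its terms with $q<n$ are finite-dimensional. So
$\cH_j$ is finite-dimensional for $j<n$, and so is the kernel of the edge
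map $H_n(\Omega)\to\cH_n$. In particular, the primitive elements have
finite codimension in~$\cH_n$. Hence there are infinitely many classes in
$H_n(\Omega)$ whose images in $\cH_n$ are linearly independent and
primitive. The edge map $H_*(\Omega)\to\cH$ is multiplicative, so
$H_{nr}(\Omega)\ne0$ for all~$r$. This contradicts the assumption.
\end{proof}

\begin{lem} \label{amplitude-lemma}
If $H_*(\Omega)$ is finite-dimensional, then $H_i(\Omega)=0$ for all $i>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{noeth-lemma} we have $S=\Delta_\m(R)$. So
$\Hom_R(S,H)=H$ for every $\m$-contramodule~$H$. It follows that $H$ has a
unique $S$-module structure extending its $R$-module structure, and that
$R$-linear maps between $\m$-contramodules are $S$-linear. We can
therefore localize exact sequences of $\m$-contramodules at primes of~$S$.

Regard $F=(S\lot_RS)^\wedge$ as an object of $\sD(S)$ by means of the
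right factor. Then $F\lot_Sk\simeq\Omega$, and $S$ is a direct summand
of~$F$. The complex $F$ is perfect. To see this, let $H_i(F)$ be its lowest
nonzero homology. By Nakayama's lemma, some morphism $S[i]\to F$ is
nonzero after tensoring with~$k$. Passing to its cone lowers
$\dim_kH_*(F\lot_Sk)$ by one and preserves completeness. After finitely
many steps the cone is zero, again by Nakayama's lemma.

Put $L(C)=(S\lot_RC)^\wedge$ and $L_i(C)=H_i(L(C))$. Then
$L(R^\wedge)\simeq L(R)\simeq S$. For an $\m$-contramodule $H$, we have
$$
 L(H)\simeq\bigl((S\lot_RS)\lot_SH\bigr)^\wedge\simeq F\lot_SH,
$$
because the right-hand side is already complete.

Let $H=H_a(R^\wedge)$ be the highest nonzero homology of $R^\wedge$, and
suppose that $a>0$. Choose an associated prime $\q\subset S$ of~$H$.
Represent the nonzero perfect complex $F_\q$ by a minimal complex of finite
free $S_\q$-modules, and let $d\ge0$ be its highest degree. Then
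$L_j(H')_\q=0$ for all $j>d$ and all $\m$-contramodules~$H'$. On the other
hand, $L_d(H)_\q\ne0$. Indeed, this module is the kernel of a matrix with
entries in $\q S_\q$ acting on a nonzero power of $H_\q$, and $H_\q$ has a
nonzero socle.

Let $C$ be the cone of $H[a]\to R^\wedge$. It is a bounded complete
complex with homology in degrees $<a$, so $L_{a+d+1}(C)_\q=0$. The exact
sequence
$$
 L_{a+d+1}(C)\rarrow L_d(H)\rarrow L_{a+d}(R^\wedge)=0
$$
gives a contradiction. Thus $R^\wedge$ is concentrated in degree~$0$. By
Lemma~\ref{noeth-lemma} we get $K\ot_RT=0$, and hence $T\lot_Rk=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension-thm}]
Let $\p\in Z$. By Lemma~\ref{base-change},
$\boL_i\Lambda_I(k(\p))=\Tor^R_i(\R,k(\p))$, and
$\boR^i\Gamma_I(k(\p))$ is the dual $k(\p)$-vector space.

The local ring $R_\p$ has a finitely generated maximal ideal. Its
completion $S$ is also the completion of the localization of the
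Noetherian ring $\R$ at~$\p\R$. So $S$ is flat over $\R$, and
$S\ot_{\R}k(\p)=k(\p)$. Therefore
$$
 \Tor^{R_\p}_i(S,k(\p))\simeq S\ot_{\R}\Tor^R_i(\R,k(\p))
 \simeq\Tor^R_i(\R,k(\p)).
$$
These modules are nonzero for some $i>0$. By Lemmas~\ref{hopf-lemma}
and~\ref{amplitude-lemma}, applied to $R_\p$, they are nonzero for
infinitely many~$i$.

In view of Theorem~\ref{classification-thm}(c), each of (2) and (3)
implies~(1). Under (1), both dimensions are at most $m$, by
Lemma~\ref{base-change} for the identity homomorphism of~$R$.
\end{proof}

Applied to the last ring of Example~\ref{any-Z}, the theorem answers the
third question. We finish by showing that its hypothesis is needed. The
example uses a module with zero tensor square, a phenomenon studied by
Dwyer and Palmieri~\cite{DP}.

\begin{ex} \label{nilpotent-example}
Let $k$ be a field and $B=k[x_1,x_2,\dotsc]/(x_1^2,x_2^2,\dotsc)$. Let $F$
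be the direct limit of
$$
 B\overset{x_1}\rarrow B\overset{x_2}\rarrow B\rarrow\dotsb.
$$
This is a flat $B$-module. It is nonzero because $x_1\dotsm x_n\ne0$ for
all $n$, while $F\ot_BF=0=F\ot_Bk$. Form $S$, $N$ and $R$ as in
Example~\ref{any-Z}. The ideal $I=(s)$ is not weakly proregular, since
$N\subset R$ is a nonzero $s$-divisible $s$-torsion module.

The $S$-modules $F[s]$ and $F[s,s^{-1}]$ are countable direct limits of
free modules, so $N$ has projective dimension at most $2$ over~$S$. Also
$N=F[s]\ot_S(S[s^{-1}]/S)$ with $F[s]$ flat, whence $N\lot_SN=0$.
Therefore $R\lot_SN\simeq N$, and $N$ has projective dimension at most $2$
over~$R$. So $S=R/N$ has projective dimension at most $3$ over~$R$. As $s$
is a nonzero-divisor in $S$, Lemma~\ref{base-change} applies to $R\to S$.
It shows that $\boL\Lambda_I$ and $\boR\Gamma_I$ have dimension at most~$4$.

Moreover, $V(I)$ is a single point with residue field~$k$. We have
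$N\lot_Rk\simeq N\lot_Sk=0$ and $K\ot_RT\simeq K\ot_RN[1]$, so
$Z=\varnothing$. Thus Theorem~\ref{classification-thm}(c) fails for this
ring as well.
\end{ex}

\Section{Conclusion}

Weak proregularity of $I$ and condition (V) depend only on the abstract
triangulated category $\sD_{I\ctra}(R\modl)$. The first says that it is
the derived category of a Grothendieck category, and the second that it is
the derived category of a locally presentable abelian category. If any
abelian category of one of the three types considered here has this
derived category, then so does the natural candidate of that type
from~\cite{P}. It remains open whether, in ZFC and for arbitrary $R$ and
$I$, an abelian category that is not locally presentable can have this
derived category while (V) fails.

On the idealistic side, for Noetherian $R/I$, each residue field $k(\p)$
with $\p\supset I$ behaves in one of two ways. Either it is idealistically
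both complete and torsion, or both idealistic functors take it to an
unbounded complex. The primes of the second kind determine the two
idealistic categories. Since every prime can be of the second kind, these
categories can vanish altogether. This supports the proposal in~\cite{P}
to work with $\sD(R\modl_{I\ctra}^\qs)$ and $\sD(R\modl_{I\tors})$ in their
place.

\bigskip
\end{document}
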